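\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all,cmtip]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{rem}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{rescor}[result]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Orb}{\mathrm{Orb}}
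\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\FEt}{\mathrm{FEt}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}

\title{Norms on separable algebras over the $G$-sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the compact separable commutative algebras over the $G$-sphere spectrum together with their Hill--Hopkins--Ravenel norms, for every finite group $G$, every indexing system and any set of primes inverted. B\"ohme's theorem on the norms of the idempotent factors of the sphere is the case of degree at most one. The case without norms solves a classification problem left open by Naumann, Pol and Ramzi. Integrally, the algebras with all norms correspond to finite presheaves on the orbit category of perfect subgroups. For separable algebras which need not be compact, we describe all norm structures in terms of geometric fixed points.
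\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group. The work of Dress \cite{Dre} and Segal \cite{Seg} attaches to each conjugacy class of perfect subgroups $L\le G$ a primitive idempotent $e_L$ of $\pi_0^G(\bS)\cong A(G)$, and hence a factor $\bS[e_L^{-1}]$ of the $G$-sphere spectrum. Such a factor is a commutative algebra, but it may lose some of the Hill--Hopkins--Ravenel norms \cite{HHR} of the sphere. B\"ohme \cite[Thm.~A]{Boh} proved that the norm from $K$ to $H$ survives exactly when $K$ contains every $G$-conjugate of $L$ that lies in $H$.

These factors are the simplest \emph{separable} algebras in the sense of Balmer \cite{Bal}: commutative algebras $A$ whose multiplication $A\otimes A\to A$ has a bimodule section. Call a separable algebra \emph{finite} if it is compact as a $G$-spectrum. The geometric fixed points $\Phi^HA$ of such an algebra are products of spheres indexed by finite sets $X_H$. The factors of $\bS$ are those for which every $X_H$ has at most one point. Other examples are the \emph{standard} algebras $F(Z_+,\bS)$ of finite $G$-sets $Z$. Once the $X_H$ are allowed to be larger, norms are a structure and no longer a property.

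\begin{question}\label{Q}
What are the finite separable algebras over the $G$-sphere? Which norms does each of them admit, and in how many ways?
\end{question}

Naumann, Pol and Ramzi \cite{NPR24} showed that all finite separable algebras are standard if $G$ is a $p$-group, and that this fails for $C_6$. They also showed that those with all norms are standard if $G$ is solvable, but not in general. In \cite{NPR26} they classify the Galois covers for all $G$, and describe the full classification as currently intractable. We answer Question~\ref{Q} for all finite groups. The statements in this introduction are integral; Theorem~\ref{A} and Corollaries~\ref{B} and~\ref{C} are proved with any set of primes inverted.

\subsection{Statement of results for finite algebras}
A collection of norms is specified by an indexing system $\cI$ \cite{BH15,BH18}. Let $\Orb_\cI$ be the category of $G$-orbits and $\cI$-admissible maps. For a prime $p$, let $O^p(H)$ be the smallest normal subgroup of $H$ of $p$-power index. Let $\Orb_p$ be the category of orbits generated by the isomorphisms and the projections $G/J\to G/H$ with $O^p(H)\le J$.

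An \emph{$\cI$-cover} is a family of finite sets $X_H$, $H\le G$, with conjugation maps, together with an extension to a presheaf on $\Orb_\cI$ and, for each prime $p$, an extension to a presheaf on $\Orb_p$. We denote the structure maps by $\rho$ and $\theta$, respectively, and impose two conditions.
\begin{enumerate}
\item[($\Diamond$)] The map $\theta$ identifies $X_H$ with the fixed points of $H/O^p(H)$ on $X_{O^p(H)}$.
\item[($\star$)] If $H/K$ is admissible and $O^p(H)\le J\le H$, then this square commutes:
\[
\xymatrix@R=1.4pc{X_H\ar[r]^-{\rho}\ar[d]_{\theta}&X_K\ar[d]^{\theta}\\ X_J\ar[r]^-{\rho}&X_{K\cap J}.}
\]
\end{enumerate}

\begin{result}[see Theorem~\ref{main}]\label{A}
For every finite group $G$ and every indexing system $\cI$, geometric fixed points give an anti-equivalence from the category of $\cI$-normed finite separable algebras over $\bS$ to the category of $\cI$-covers. Forgetting the norms corresponds to forgetting the maps $\rho$.
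\end{result}

Without norms, an algebra is therefore given by a finite set $X_H$ with an action of the Weyl group $W_GH$ for each conjugacy class $(H)$, and by equivariant bijections as in ($\Diamond$), subject to no relations. For $\bS[e_L^{-1}]$ each $X_H$ is a point or empty. The only obstruction to $\rho$ is then a map from a point to the empty set, and this gives B\"ohme's condition.

\begin{rescor}[see Corollary~\ref{perfect}]\label{B}
The category of finite separable $G$-$E_\infty$ algebras is anti-equivalent to the category of presheaves of finite sets on the full subcategory of the orbit category spanned by the $G/L$ with $L$ perfect.
\end{rescor}

Let $\cJ$ be the indexing system in which $H/K$ is admissible if $K$ contains all perfect subgroups of $H$. By \cite{Boh}, it consists of the norms preserved by the idempotent splitting of $\bS$. It is also the exact threshold for uniqueness of norms.

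\begin{rescor}[see Corollary~\ref{unique}]\label{C}
Every finite separable algebra has at most one $\cI$-normed structure if and only if $\cI\subseteq\cJ$.
\end{rescor}

\begin{rescor}[see Corollaries~\ref{exist} and~\ref{standard}]\label{D}
Every finite separable algebra has at least one $\cI$-normed structure if and only if, for each admissible $H/K$ with $K\neq H$, the abelianization of $H$ is non-trivial of prime power order. All finite separable algebras are standard if and only if $G$ is solvable and each of its elements has prime power order.
\end{rescor}

The proof of Theorem~\ref{A} works one prime at a time, and so avoids the Tate categories of \cite{NPR24}. The Segal conjecture shows that a $p$-complete algebra is determined by its geometric fixed points at the $p$-perfect subgroups. This forces it to carry canonical norms along $\Orb_p$. These norms are the maps $\theta$, and ($\star$) is their interchange law with any other norm.

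The reduction to Weyl groups of $p$-perfect subgroups is modelled on the classical analysis of Dress's idempotents \cite[Ch.~V]{LMS}. Arithmetic gluing of compact $G$-spectra is used in a related way by Krause \cite{Kra}. Away from the order of $G$, normed algebras are known to be described by the maps which norms induce on geometric fixed points. This is due to Wimmer \cite{Wim} and, for general $\cI$, to Balderrama--Davies--Linskens and independently Tigilauri; see \cite{BDL}.

\subsection{Statement of results for arbitrary algebras}
Every smashing localization of $\bS$ is separable, so a classification without compactness would include that of the smashing localizations of spectra. We do not attempt this, but the norms on a given algebra can still be determined.

\begin{result}[see Theorem~\ref{general}]\label{E}
Let $A$ be any separable algebra in $G$-spectra. The space of $\cI$-normed structures on $A$ is discrete. Its points are the extensions of $G/H\mapsto\Phi^HA$ to an algebra-valued functor on $\Orb_\cI$ which are compatible with the maps to proper Tate constructions, in the sense of \eqref{tate}.
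\end{result}

For $G=C_p$, Yang \cite{Yan} describes all normed algebras in such terms.

\subsection{Examples and applications}
The algebra $\bS^{\times k}$ has exactly $k^k$ structures of an $A_5$-$E_\infty$ ring. Locally at $p$, norms can be obstructed by the absence of a lift of Frobenius. We also read off the norms of every smashing localization of the sphere, which includes the theorem of \cite{Boh}.

\medskip\noindent\textbf{Organization:}
Section~\ref{s2} collects the tools and reduces norms on separable algebras to one-categorical data. Section~\ref{s3} classifies the finite separable algebras, and Section~\ref{s4} their norms. Examples follow in Section~\ref{s5} and applications in Section~\ref{s6}.

\section{Preliminaries}\label{s2}

We use $\infty$-categories. All algebras are commutative, $\otimes$ is the smash product, and spectra are regarded as $G$-spectra by inflation. We write $\FEt(\Lambda)$ for the category of finite \'etale schemes over a ring $\Lambda$.

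\subsection{Indexing systems and residual subgroups}
We view an indexing system as a class of \emph{admissible} maps of finite $G$-sets. It contains all injections and fold maps, and is closed under composition, pullback and disjoint union \cite{BH18}. It is determined by the pairs $K\le H$ for which $G/K\to G/H$ is admissible, in which case we call $H/K$ admissible. These pairs can form any partial order refining inclusion which is closed under conjugation and under intersection with subgroups \cite{Rub}. Write $\Orb^\simeq$ for the groupoid of $G$-orbits.

Fix a set $P$ of primes, and let $\Z_{(P)}$ be obtained from $\Z$ by inverting the primes outside $P$. Let $O^P(H)$ be the smallest normal subgroup of $H$ whose quotient is a solvable $P$-group, and call $H$ \emph{$P$-perfect} if $O^P(H)=H$. Then $O^P(H)$ is the largest $P$-perfect subgroup of $H$. So for $K\le H$ we have $O^P(H)\le K$ if and only if $O^P(K)=O^P(H)$. These pairs form an indexing system $\cJ_P$. We write $\cJ_p$ when $P=\{p\}$, so that $\Orb_p=\Orb_{\cJ_p}$.

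Dress \cite{Dre} gives, for each $P$-perfect $L$, an idempotent $e_L\in A(G)\otimes\Z_{(P)}$ whose mark at $H$ is $1$ if $O^P(H)$ is conjugate to $L$, and $0$ otherwise.

Let $\Orb_\cI^P\subseteq\Orb_\cI$ be the full subcategory of orbits with $P$-perfect isotropy.

\begin{lemma}\label{kan}
Suppose that $H/O^P(H)$ is $\cI$-admissible for all $H$. Consider presheaves $X$ on $\Orb_\cI$, with values in a $1$-category with finite limits, such that $X_H\to (X_{O^P(H)})^{H/O^P(H)}$ is an isomorphism for all $H$. Restriction is an equivalence from these to all presheaves on $\Orb^P_\cI$.
\end{lemma}

\begin{proof}
An admissible map $V\to G/H$ with $V\in\Orb^P_\cI$ lifts to $G/O^P(H)$, and the lifts form a torsor under $H/O^P(H)$. Each lift is admissible, being an injection followed by a pullback of the given map. By the pointwise formula, the condition on $X$ therefore says that $X$ is right Kan extended from $\Orb_\cI^P$.
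\end{proof}

\subsection{Norms and geometric fixed points}
Bachmann and Hoyois \cite[\S9]{BaH} construct a product-preserving functor on spans of finite groupoids with value $\Sp^H$ at $BH$; see also \cite[\S\S2--3]{BDL}. Backward maps act by restriction. In the forward direction, fold maps act by $\otimes$, the map $BK\to BH$ of an inclusion by the norm $N_K^H$, and $BH\to *$ by $\Phi^H$.

Evaluating on action groupoids gives a category $\Sp_T$ for each finite $G$-set $T$, with $\Sp_{G/H}=\Sp^H$. It also gives symmetric monoidal functors $\Phi_T\colon\Sp_T\to\Sp$ and, for $f\colon T\to U$, symmetric monoidal functors $f^*$ and $f_\otimes$. The functor $f_\otimes$ commutes with base change and satisfies $\Phi_Uf_\otimes\simeq\Phi_T$, coherently.

Write $E_T$ for the restriction of $E$ to $T$, and put $\Phi E(T)=\Phi_T(E_T)$. This is functorial in isomorphisms, takes disjoint unions to smash products, and satisfies $\Phi E(G/H)=\Phi^HE$. For $E\in\Sp_T$ and $V\to U$ we have
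\begin{equation}\label{diag}
\Phi(f_\otimes E)(V)\simeq\Phi E(V\times_UT).
\end{equation}

An \emph{$\cI$-normed algebra} is a section of the cocartesian fibration classified by $T\mapsto\Sp_T$, over the category of spans with admissible forward leg, which is cocartesian over backward maps. We use this definition throughout. For the complete indexing system it models strictly commutative ring $G$-spectra \cite{LLP}, and we speak of $G$-$E_\infty$ algebras. The span category is semiadditive and such a section preserves products. It therefore lifts uniquely to commutative monoids in the total category, that is, to a section with values in the categories $\CAlg(\Sp_T)$; cf.\ \cite[App.~C]{BaH}. An \emph{$\cI$-structure} on $A\in\CAlg(\Sp^G)$ is a point in the fibre over $A$ of the resulting forgetful functor.

For a spectrum $Y$ with an action of a finite group $\Gamma$, put $Y^{\tau\Gamma}=\Phi^\Gamma F(E\Gamma_+,Y)$. For $M\trianglelefteq H$, Borel completion of the $H/M$-spectrum $\Phi^ME$ gives a natural map
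\[
\gamma\colon\Phi^HE\to(\Phi^ME)^{\tau H/M},
\]
which is an algebra map if $E$ is an algebra. Let $R_K$ be the right adjoint of $\Phi^K\colon\Sp^G\to\Fun(BW_GK,\Sp)$. The next lemma is standard; cf.\ \cite{AMR}.

\begin{lemma}\label{adjoint}\leavevmode
\begin{enumerate}[i)]
\item We have $\Phi^HR_K\Phi^KE\simeq\prod_M(\Phi^ME)^{\tau H/M}$, where $M$ runs through the normal subgroups of $H$ that are $G$-conjugate to $K$. The unit of the adjunction induces the maps $\gamma$.
\item If $\Gamma$ does not have prime power order, or if $Y$ is $p$-local and $\Gamma$ is not a $p$-group, then $Y^{\tau\Gamma}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $R_K$ is a composite of three right adjoints. The first is Borel completion. The second is the embedding of $W_GK$-spectra as the $N_G(K)$-spectra whose geometric fixed points vanish at subgroups not containing $K$. The third is coinduction to $G$. Part i) follows from the double coset formula.

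In both cases of ii) there is an integer combination $x\in A(\Gamma)$ of orbits $\Gamma/S$, with $S$ a proper Sylow subgroup, whose cardinality acts invertibly on $Y$. Then $x$ acts invertibly on $F(E\Gamma_+,Y)$, but by zero on its $\Gamma$-geometric fixed points.
\end{proof}

\subsection{Separable algebras}
Symmetric monoidal functors preserve separability. We use two results of Ramzi on stable symmetric monoidal categories \cite[Thm.~B, Cor.~3.24]{Ram}; see also \cite[\S2]{NPR24}.
\begin{enumerate}
\item[(R1)] If $A$ is separable and $B$ is any algebra, the space of algebra maps $A\to B$ is discrete, and equals the set of algebra maps in the homotopy category.
\item[(R2)] Forming the category of separable algebras commutes with limits of categories.
\end{enumerate}

\begin{lemma}\label{faithful}
Let $u,v\colon A\to B$ be algebra maps in $\Sp^G$, with $A$ separable. If $\Phi^Hu=\Phi^Hv$ for all $H$, then $u=v$.
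\end{lemma}

\begin{proof}
A bimodule section sends $1$ to an idempotent of $\pi_0^G(A\otimes A)$. Let $\epsilon\in\pi_0^GB$ be its image under $(u,v)$. Then $\epsilon u=\epsilon v$, and $\epsilon=1$ if $u=v$. The last observation, applied to geometric fixed points, gives $\Phi^H\epsilon=1$ for all $H$. Thus $\epsilon$ is a unit, and $u=v$ by (R1).
\end{proof}

The following is known \cite{Nee,NP}; we include the short argument.

\begin{lemma}\label{etale}
For a connective $E_\infty$ ring $R$, the functor $\Spec\pi_0$ is an anti-equivalence from the separable algebras in $\Perf(R)$ to $\FEt(\pi_0R)$.
\end{lemma}

\begin{proof}
Let $A$ be such an algebra and $k$ a residue field of $\pi_0R$. Then $C=\pi_*(A\otimes_Rk)$ is a finite-dimensional separable graded-commutative $k$-algebra, so all graded $C$-modules are projective. The ideal generated by the homogeneous elements of non-zero degree is nilpotent and a direct summand, hence zero. As this holds for all $k$, the perfect module $A$ is projective. So $\pi_0A$ is projective and separable, that is, finite \'etale. Conversely, finite \'etale $R$-algebras are separable and perfect. Now apply \cite[Thm.~7.5.0.6]{HA}.
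\end{proof}

We write $\bS_E$ for the algebra corresponding to a finite \'etale $\pi_0R$-algebra $E$ when $R$ is a localized or completed sphere.

\subsection{Geometric norms}
Let $A\in\CAlg(\Sp^G)$ be separable.

\begin{lemma}\label{families}
The space of $\cI$-structures on $A$ is discrete. Its points are the families of algebra maps $\mu_f\colon f_\otimes A_T\to A_U$, for $f\colon T\to U$ admissible, such that
\[
\mu_{\id}=\id,\qquad \mu_{gf}=\mu_g\circ g_\otimes(\mu_f),\qquad v^*\mu_f=\mu_{f'}
\]
whenever $f'$ is a pullback of $f$ along $v$. Normed maps between separable algebras are the algebra maps commuting with the $\mu_f$.
\end{lemma}

\begin{proof}
Restrictions and norms preserve separability, so we are looking at sections of the fibration whose fibres are the separable algebras in $\Sp_T$. By (R1) these fibres are $1$-categories. A section with values $A_T$ is thus a choice, for each span $S\xleftarrow{r}T\xrightarrow{f}U$, of an element of the set of algebra maps $f_\otimes r^*A_S\to A_U$. The choice must respect isomorphisms of spans, identities and composition, and there are no higher data. Every span is a backward map followed by a forward map, and the values on backward maps are prescribed. So the choice amounts to a family $\mu_f$, and the requirements are the stated equations. The same reasoning applies to maps of sections.
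\end{proof}

A \emph{system of geometric norms} on $A$ is a functor $n$ from $\Orb_\cI$ to separable algebras in $\Sp$ which extends the functor $\Phi A$ on $\Orb^\simeq$. Since $\otimes$ is the coproduct of algebras, $n$ extends by coproducts to all admissible maps of finite $G$-sets. For admissible $f\colon T\to U$, formula \eqref{diag} then gives maps
\[
m_f(V)=n(V\times_UT\to V)\colon\ \Phi(f_\otimes A_T)(V)\to\Phi A(V),
\]
indexed by the orbits $V$ over $U$ and natural in isomorphisms.

\begin{prop}\label{dictionary}
Setting $n(f)=\Phi_U(\mu_f)$ gives a bijection from the $\cI$-structures on $A$ to those systems $n$ for which $m_f$ is induced by an algebra map $f_\otimes A_T\to A_U$, for every admissible map of orbits $f\colon T\to U$. An algebra map between $\cI$-normed separable algebras is normed if and only if it commutes with the geometric norms.
\end{prop}

\begin{proof}
Given $\mu$, the composition law shows that $n$ is a functor on all admissible maps. By base change, $\mu_f$ is the canonical equivalence when $f$ is an isomorphism. When $f$ is injective, $\mu_f$ is the identity over the image and the unit over its complement. Hence $n$ extends $\Phi A$ and preserves coproducts. Base change also shows that $\mu_f$ induces $m_f$. By Lemma~\ref{faithful}, $n$ determines $\mu$, and the claim about maps follows as well.

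Conversely, let $n$ be as in the statement. Multiplying the given maps over the orbits of $T$, we obtain for every admissible $f$ an algebra map $\mu_f$ inducing $m_f$. By Lemma~\ref{faithful}, the equations of Lemma~\ref{families} can be checked on geometric fixed points. There the first and third hold by the definition of $m_f$. For the second, pull back to an orbit and take its geometric fixed points; the equation becomes $n(gf)=n(g)n(f)$.
\end{proof}

\section{Finite separable algebras over the $G$-sphere spectrum}\label{s3}

Let $\Sep_P(G)$ be the category of separable algebras in compact $P$-local $G$-spectra. We call its objects \emph{finite}. Let $\Sep_P^\cI(G)$ be the category of $\cI$-normed algebras whose underlying algebra lies in $\Sep_P(G)$.

\subsection{Covers}
For a $\Z_{(P)}$-scheme $X$ and $p\in P$, write $X/p$ for its fibre over $\F_p$.

\begin{definition}\label{cover}
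An \emph{$\cI$-cover over $\Z_{(P)}$} consists of
\begin{enumerate}[i)]
\item a functor $\Orb_\cI^\op\to\FEt(\Z_{(P)})$, with values $X_H$ and structure maps $\rho^H_K$, and
\item for each $p\in P$, a functor $\Orb_p^\op\to\FEt(\F_p)$ which agrees with $X_H/p$ on objects and isomorphisms, with structure maps $\theta^H_J$,
\end{enumerate}
such that ($\Diamond$) and ($\star$) hold over $\F_p$ for each $p\in P$. A morphism is a family of maps $X_H\to X'_H$ that is natural for all of these functors. A \emph{cover} is an $\cI$-cover for the minimal indexing system; in that case ($\star$) is vacuous.
\end{definition}

By Minkowski's theorem, $\FEt(\Z)$ is the category of finite sets, and it embeds fully faithfully in $\FEt(\F_p)$. So we recover the definition of the introduction when $P$ contains all primes.

\begin{rem}\label{remcover}\leavevmode
\begin{enumerate}[a)]
\item The $p$-perfect orbits form a groupoid in $\Orb_p$. By Lemma~\ref{kan}, giving $\theta$ subject to ($\Diamond$) amounts to choosing freely, for each class $(H)$ with $O^p(H)\neq H$, an $N_G(H)$-equivariant isomorphism $X_H/p\cong(X_{O^p(H)}/p)^{H/O^p(H)}$.
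\item By ($\Diamond$) for $H$ and for $J$, each $\theta^H_J$ is a monomorphism. If $J\trianglelefteq H$, its image consists of the $H/J$-fixed points.
\item It is enough to require ($\star$) for $J=O^p(H)$. For general $J$, compose both sides with the monomorphism $\theta^{K\cap J}_{K\cap O^p(H)}$, and use this special case for $H/K$ and for $J/(K\cap J)$.
\end{enumerate}
\end{rem}

\subsection{The classification at a prime}
Let $\bS_p$ be the $p$-complete sphere, and let $\cC_p(G)$ be the category of compact $\bS_p$-modules in $\Sp^G$. The fixed points of a finite $G$-spectrum are bounded below and of finite type. Hence the objects of $\cC_p(G)$ are $p$-complete, and they form a full symmetric monoidal subcategory of the $p$-complete $G$-spectra. Their geometric fixed points lie in $\Perf(\bS_p)$.

We use the Segal conjecture in the following form \cite{Carl}: for a $p$-group $\Gamma$, the map $\bS_p\to F(E\Gamma_+,\bS_p)$ is an equivalence of $\Gamma$-spectra. Below, $(L)$ runs through the conjugacy classes of $p$-perfect subgroups.

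\begin{lemma}\label{segal}
For $E\in\cC_p(G)$, the map $E\to\prod_{(L)}R_L\Phi^LE$ is an equivalence.
\end{lemma}

\begin{proof}
Both sides are exact and commute with smashing with finite $G$-spectra, which are dualizable. So we may take $E=\bS_p$. By Lemma~\ref{adjoint}, the map on $H$-geometric fixed points is
\[
\bS_p\to\prod_M\bS_p^{\tau H/M},
\]
where $M$ runs through the normal $p$-perfect subgroups of $H$. The factor at $M$ vanishes unless $H/M$ is a $p$-group, and this forces $M=O^p(H)$. The map to the remaining factor is an equivalence by the Segal conjecture.
\end{proof}

\begin{prop}\label{pcomplete}
The functor $B\mapsto(\Spec\pi_0\Phi^LB)_{(L)}$ is an anti-equivalence from the separable algebras in $\cC_p(G)$ to $\prod_{(L)}\Fun(BW_GL,\FEt(\Z_p))$.
\end{prop}

\begin{proof}
By Lemma~\ref{segal}, the symmetric monoidal functor
\[
(\Phi^L)_{(L)}\colon\cC_p(G)\to\prod_{(L)}\Fun(BW_GL,\Perf(\bS_p))
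\]
is fully faithful. Its source is idempotent complete, so its image is thick. By (R2) and Lemma~\ref{etale}, it remains to show that the image contains $\bS_E$, placed in the factor $(L)$, for every finite \'etale $\Z_p$-algebra $E$ with an action of $W_GL$.

Let $Z$ be a finite $W_GL$-set and put $Z'=G\times_{N_G(L)}Z$. Using the $p$-local idempotent $e_L$, form $e_L\cdot(Z'_+\otimes\bS_p)$. Its image is concentrated in the factor $(L)$, where it is $(Z')^L_+\otimes\bS_p$. This has $Z_+\otimes\bS_p$ as a summand, so the image contains all such permutation modules.

Now choose a finite unramified extension $E'$ of $\Z_p$ which splits $E$, and let $Z=\mathrm{Hom}_{\Z_p}(E,E')$. Lemma~\ref{etale} gives an equivariant equivalence $\bS_E\otimes_{\bS_p}\bS_{E'}\simeq F(Z_+,\bS_{E'})$. The module $\bS_{E'}$ is free of finite rank with trivial action. Hence $\bS_E$ is a retract of a permutation module.
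\end{proof}

\subsection{Canonical norms at a prime}\label{canonical}
Mod $p$ equivalences are detected on geometric fixed points. By \eqref{diag} they are preserved by $f^*$, $f_\otimes$ and $\Phi_T$. These functors therefore descend, with their coherences, to $p$-complete objects. In this subsection all of them are completed.

For a finite $G$-set $U$, define $\cC_p(U)$ orbit by orbit. Let $A$ be a separable algebra in $p$-complete $U$-spectra, and let $B$ be an algebra in $\cC_p(U)$. Lemma~\ref{segal} and (R1) give the following principle.
\begin{enumerate}
\item[($\dagger$)] Algebra maps $A\to B$ correspond bijectively to families of algebra maps $\Phi A(V)\to\Phi B(V)$, natural in isomorphisms, where $V$ runs through the orbits over $U$ with $p$-perfect isotropy.
\end{enumerate}

Suppose that $B$ is separable, and let $g\colon T\to U$ be $\cJ_p$-admissible. A $p$-perfect subgroup of $H$ lies in $O^p(H)$. Hence, for $V$ as in ($\dagger$), the pullback $V\times_UT\to V$ is a fold map. We define
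\[
\nu_g\colon g_\otimes B_T\to B
\]
to be the algebra map whose component at each such $V$ is the multiplication $\Phi B(V\times_UT)\to\Phi B(V)$.

By the uniqueness in ($\dagger$), $\nu_g$ is natural in $B$, commutes with base change, and is the multiplication of $B$ when $g$ is a fold map. It also satisfies the composition law of Lemma~\ref{families}. Indeed, by ($\dagger$) this can be checked after base change to a $p$-perfect orbit, where both maps become fold maps.

For a separable algebra $B$ in $\cC_p(G)$, the first paragraph of the proof of Proposition~\ref{dictionary} now gives a coproduct-preserving functor
\[
t^B(g)=\Phi_U(\nu_g)\colon\Phi B(T)\to\Phi B(U)
\]
on $\cJ_p$-admissible maps. Put $X_H(B)=\Spec\pi_0\Phi^HB$, and let $\theta$ denote the maps induced by $t^B$.

\begin{prop}\label{sheaf}
The functor $B\mapsto(X(B),\theta)$ is an anti-equivalence from the separable algebras in $\cC_p(G)$ to the functors $\Orb_p^\op\to\FEt(\Z_p)$ which satisfy $(\Diamond)$.
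\end{prop}

\begin{proof}
By Proposition~\ref{pcomplete} and Lemma~\ref{kan}, we only have to verify ($\Diamond$). The construction commutes with restriction, so we may take $H=G$. Put $L=O^p(G)$ and consider
\[
\theta\colon X_G(B)\to X_L(B)^{G/L}.
\]
Both sides turn finite products of algebras into disjoint unions. By Proposition~\ref{pcomplete}, we may thus assume that $X_{L'}(B)$ is non-empty for just one class $(L')$ of $p$-perfect subgroups, and that $W_GL'$ permutes its components transitively.

If the target of $\theta$ is empty, then so is the source. Otherwise $L'=L$, and the target is a non-empty union of components of $X_L(B)$. By transitivity $X_L(B)=\Spec E$ is connected, with trivial action. Proposition~\ref{pcomplete} then gives $B\simeq e_L\cdot\bS_E$, so $X_G(B)\cong\Spec E$ as well. Every endomorphism of a connected finite \'etale $\Z_p$-scheme is an automorphism.
\end{proof}

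\subsection{Gluing the primes}
Let $A\in\Sep_P(G)$. Put $X_H(A)=\Spec\pi_0\Phi^HA$, which is finite \'etale over $\Z_{(P)}$ by Lemma~\ref{etale}. For $p\in P$, the completion $A^\wedge_p=A\otimes\bS_p$ lies in $\cC_p(G)$. Reduction modulo $p$ is an equivalence $\FEt(\Z_p)\simeq\FEt(\F_p)$, so Proposition~\ref{sheaf} makes $X(A)$ into a cover.

\begin{thm}\label{nonorms}
The functor $A\mapsto X(A)$ is an anti-equivalence from $\Sep_P(G)$ to the category of covers over $\Z_{(P)}$.
\end{thm}

\begin{proof}
Put $R=\bS_{(P)}$ and $\hat R=\prod\bS_p$, where the product is over the primes $p\in P$ that divide $|G|$. Let $R'$ and $\hat R'$ be obtained by inverting $|G|$. Then $R\simeq R'\times_{\hat R'}\hat R$. We claim that base change
\[
\Mod_R(\Sp^G)\to\Mod_{R'}(\Sp^G)\times_{\Mod_{\hat R'}(\Sp^G)}\Mod_{\hat R}(\Sp^G)
\]
is an equivalence. Its right adjoint sends a pair $(E',\hat E)$ to $E'\times_{\hat E[1/|G|]}\hat E$, so the unit is an equivalence. If this pullback vanishes, inverting $|G|$ shows that $E'=0$. Then $\hat E[1/|G|]=0$, and so $\hat E=0$. The right adjoint is therefore conservative, which proves the claim.

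For a connective $E_\infty$ ring $Q$, let $\mathcal S(Q)$ be the opposite of the category of separable algebras in compact $Q$-modules in $\Sp^G$. Put $\mathcal E(Q)=\Fun((\Orb^\simeq)^\op,\FEt(\pi_0Q))$. Compact modules are the dualizable ones, and passing to dualizable objects commutes with limits. By the claim and (R2), $\mathcal S$ takes the square formed by $R,R',\hat R,\hat R'$ to a pullback. So does $\mathcal E$, by the same claim for the trivial group and Lemma~\ref{etale}.

When $|G|$ is inverted, $\Phi$ is a symmetric monoidal equivalence from $G$-spectra to functors on $\Orb^\simeq$ \cite{Wim}. Hence the natural map $\mathcal S\to\mathcal E$ is an equivalence at $R'$ and at $\hat R'$. Pasting pullback squares gives
\[
\mathcal S(R)\simeq\mathcal E(R)\times_{\mathcal E(\hat R)}\mathcal S(\hat R).
\]
By Proposition~\ref{sheaf} the right hand side is the category of covers, because $\Orb_p=\Orb^\simeq$ for the primes that do not divide $|G|$.
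\end{proof}

\section{Norms on separable algebras}\label{s4}

\subsection{Theorem A and consequences}
For $A\in\Sep_P^\cI(G)$, the geometric norms induce maps $\rho^H_K\colon X_H(A)\to X_K(A)$.

\begin{thm}\label{main}
For every set of primes $P$ and every indexing system $\cI$, the functor $A\mapsto(X(A),\rho,\theta)$ is an anti-equivalence from $\Sep_P^\cI(G)$ to the category of $\cI$-covers over $\Z_{(P)}$. In particular, the $\cI$-structures on $A\in\Sep_P(G)$ correspond bijectively to the extensions $\rho$ of $X(A)$ to $\Orb_\cI$ which satisfy $(\star)$.
\end{thm}

The proof is given in Section~\ref{proof}. We first draw the consequences announced in the introduction.

\begin{cor}\label{perfect}
Suppose that $\cI$ contains $\cJ_p$ for all $p\in P$; for instance, $\cI$ may be complete. Then
\[
\Sep_P^\cI(G)^\op\simeq\Fun\big((\Orb_\cI^P)^\op,\FEt(\Z_{(P)})\big).
\]
\end{cor}

\begin{proof}
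Taking $J=K$ in ($\star$) shows that $\theta$ is the reduction of $\rho$. Conversely, this choice of $\theta$ satisfies ($\star$). A map of finite \'etale $\Z_{(P)}$-schemes is an isomorphism as soon as it is one on a single fibre. So an $\cI$-cover is a presheaf on $\Orb_\cI$ with $X_H\cong(X_{O^p(H)})^{H/O^p(H)}$ for all $H$ and all $p\in P$.

We have $O^P(O^p(H))=O^P(H)$, and $H$ is $P$-perfect exactly when $O^p(H)=H$ for all $p\in P$. By induction on $|H|$, each $H/O^P(H)$ is admissible, and the conditions just found are equivalent to $X_H\cong(X_{O^P(H)})^{H/O^P(H)}$ for all $H$. Now apply Lemma~\ref{kan}.
\end{proof}

\begin{cor}\label{unique}
If $\cI\subseteq\cJ_P$, then the forgetful functor $\Sep_P^\cI(G)\to\Sep_P(G)$ is fully faithful; in particular, $\cI$-structures are unique when they exist. Otherwise $\bS_{(P)}\times\bS_{(P)}$ has at least two $\cI$-structures.
\end{cor}

\begin{proof}
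Let $\cI\subseteq\cJ_P$, and let $\phi\colon X\to X'$ be a map between the underlying covers of two $\cI$-covers. We show that $\phi$ commutes with $\rho^H_K$ by induction on $|H|$. If $H$ is $P$-perfect, then $K=H$. If not, choose $p\in P$ with $J=O^p(H)\neq H$. By ($\star$) and the inductive hypothesis for $J$, the maps $\rho^H_K\phi_H$ and $\phi_K\rho^H_K$ agree over $\F_p$ after composition with the monomorphism $\theta^K_{K\cap J}$. Hence they agree over $\F_p$, and therefore over the connected base $\Z_{(P)}$.

By naturality in the two projections, the cover of $\bS_{(P)}\times\bS_{(P)}$ is constant with value $\{0,1\}$. One $\cI$-structure is $\rho=\id$. For another, let $\rho^H_K$ be the identity if $O^P(K)=O^P(H)$, and constant at $0$ otherwise. This is a functor. It satisfies ($\star$), because there $O^P(J)=O^P(H)$ and $O^P(K\cap J)=O^P(K)$. It differs from the first structure unless $\cI\subseteq\cJ_P$.
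\end{proof}

\begin{cor}\label{exist}
Let $P$ be the set of all primes. Every $A\in\Sep_P(G)$ admits an $\cI$-structure if and only if, for each admissible $H/K$ with $K\neq H$, there is exactly one prime $p$ with $O^p(H)\neq H$.
\end{cor}

\begin{proof}
Assume the condition and let $X$ be a cover. We construct the maps $\rho^H_K$ by induction on $|H|$, with $\rho^H_H=\id$. For $K\ne H$, let $p$ be the prime in question and put $J=O^p(H)$. The map $\rho^J_{K\cap J}\theta^H_J$ lands in the $K$-fixed points of $X_{K\cap J}$. By Remark~\ref{remcover}\,b), there is a unique $\rho^H_K$ with
\[
\theta^K_{K\cap J}\,\rho^H_K=\rho^J_{K\cap J}\,\theta^H_J.
\]
It is compatible with conjugation. Condition ($\star$) holds at $p$ by Remark~\ref{remcover}\,c), and is trivial at the other primes. If $K/K'$ is also admissible, then
\[
\theta^{K'}_{K'\cap J}\,\rho^K_{K'}\,\rho^H_K=\rho^{K\cap J}_{K'\cap J}\,\theta^K_{K\cap J}\,\rho^H_K=\rho^J_{K'\cap J}\,\theta^H_J,
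\]
so $\rho^K_{K'}\rho^H_K=\rho^H_{K'}$. Thus $\rho$ is an $\cI$-structure.

Conversely, assume that all algebras admit $\cI$-structures, and let $H/K$ be admissible. Put $L=O^P(H)$. The cover of $\bS[e_L^{-1}]$ has $X_H\neq\emptyset$, so $X_K\neq\emptyset$, which means that $O^P(K)=L$. Hence $\cI\subseteq\cJ_P$. In particular, $H$ is not perfect if $K\neq H$.

Suppose that $K\neq H$ and that $O^p(H)\neq H\neq O^q(H)$ for distinct primes $p$ and $q$. Define a cover with all sets equal to $\{0,1\}$ and with trivial conjugation maps. Let all bijections in Remark~\ref{remcover}\,a) be identities, except for a transposition at the class $(H)$ and the prime $p$. This cover is constant on each proper subgroup $J$ of $H$, so Corollary~\ref{unique} forces $\rho^J_{K\cap J}=\id$. Now ($\star$) at $q$ says that $\rho^H_K$ is the identity, while ($\star$) at $p$ says that it is the transposition. This is a contradiction.
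\end{proof}

\subsection{The proof of Theorem A}\label{proof}
By Proposition~\ref{dictionary} and Theorem~\ref{nonorms}, the main task is to find the cover of a norm. Its schemes are given by \eqref{diag}, and the next lemma gives its maps $\theta$. We use the conventions of Section~\ref{canonical}.

\begin{lemma}\label{interchange}
Let $f\colon T\to U$ be a map of finite $G$-sets, and let $B$ be a separable algebra in $\cC_p(T)$ with $f_\otimes B\in\cC_p(U)$. Let $g\colon V'\to V$ be a $\cJ_p$-admissible map over $U$. Under \eqref{diag},
\[
t^{f_\otimes B}(g)=t^B(V'\times_UT\to V\times_UT).
\]
\end{lemma}

\begin{proof}
By base change we may assume that $V=U$. Let $g'\colon T'\to T$ be the pullback of $g$. There is a canonical equivalence $g_\otimes g^*f_\otimes B\simeq f_\otimes g'_\otimes B_{T'}$, and we claim that it identifies $\nu_g$ with $f_\otimes(\nu_{g'})$. Applying $\Phi_U$ then proves the lemma.

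Both maps commute with base change, so by ($\dagger$) we may assume that $U$ is an orbit with $p$-perfect isotropy. Then $g$ is a fold map, and so is $g'$. Thus $\nu_g$ and $\nu_{g'}$ are the multiplications of $f_\otimes B$ and of $B$. The claim holds because $f_\otimes$ is symmetric monoidal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A\in\Sep_P(G)$. By Lemma~\ref{etale}, a system of geometric norms $n$ on $A$ is the same as an extension $\rho$ of $X(A)$ to $\Orb_\cI$. By Proposition~\ref{dictionary} and Theorem~\ref{nonorms}, the theorem follows once we show that ($\star$) holds if and only if $m_f$ is induced by an algebra map for every admissible map of orbits $f\colon T\to U$.

By \eqref{diag}, we have $f_\otimes\bS_{(P)}\simeq\bS_{(P)}$. So $f_\otimes$ restricts to a symmetric monoidal functor on $P$-local objects and preserves the dualizable ones. Hence $f_\otimes A_T$ is a finite separable algebra for the isotropy group of $U$. Its $p$-completion is the completed norm of the restriction of $B=A^\wedge_p$ to $T$, so Lemma~\ref{interchange} applies.

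By Theorem~\ref{nonorms} for the isotropy group of $U$, the family $m_f$ is induced by an algebra map exactly when it defines a map of covers. This means that for every $p\in P$ and every map $V'\to V$ of $\Orb_p$ over $U$, the square
\[
\xymatrix@R=1.5pc{\Phi B(V'\times_UT)\ar[r]^-{n}\ar[d]_{t^B}&\Phi B(V')\ar[d]^{t^B}\\ \Phi B(V\times_UT)\ar[r]^-{n}&\Phi B(V)}
\]
commutes. Here the left hand map has been identified by Lemma~\ref{interchange}.

The upper left corner is the coproduct of the algebras $\Phi B(W')$ over the orbits $W'$ of $V'\times_UT$, so we can test on each of them. Let $W$ be the image of $W'$ in $V\times_UT$. Then $W\to V$ is $\cI$-admissible and $W'$ is an orbit of $V'\times_VW$. The square formed by $W',V',W,V$ is therefore isomorphic to the square of projections formed by
\[
G/(K\cap J),\quad G/J,\quad G/K,\quad G/H,
\]
with $H/K$ admissible and $O^p(H)\le J\le H$. Every square of this form occurs, as we see by taking $V=U=G/H$ and $T=G/K$. After applying $\Spec\pi_0$ and reducing modulo $p$, which loses no information, the condition is exactly ($\star$).
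\end{proof}

\subsection{Algebras which need not be compact}
Let $A\in\CAlg(\Sp^G)$ be any separable algebra, and let $n$ be a system of geometric norms on it. For an admissible projection $f\colon G/K\to G/H$ and $M\trianglelefteq H$, consider the square
\begin{equation}\label{tate}
\vcenter{\xymatrix@R=1.5pc{\Phi^KA\simeq\Phi^HN_K^HA\ar[r]^-{\gamma}\ar[d]_{n(f)}&(\Phi^MN_K^HA)^{\tau H/M}\ar[d]^{m_f(G/M)^{\tau H/M}}\\ \Phi^HA\ar[r]^-{\gamma}&(\Phi^MA)^{\tau H/M}.}}
\end{equation}
By (R1), the map $m_f(G/M)$ is canonically equivariant, and commutativity of the square is a property.

\begin{thm}\label{general}
The $\cI$-structures on $A$ correspond bijectively to the systems of geometric norms for which \eqref{tate} commutes whenever $H/K$ is admissible and $H/M$ is a non-trivial group of prime power order.
\end{thm}

\begin{lemma}\label{lift}
Let $A$ and $B$ be algebras in $\Sp^G$, with $A$ separable. A map $\phi\colon\Phi A\to\Phi B$ of algebra-valued functors on $\Orb^\simeq$ is induced by an algebra map if and only if $\gamma\circ\phi_H=\phi_M^{\tau H/M}\circ\gamma$ for all $M\trianglelefteq H\le G$.
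\end{lemma}

\begin{proof}
The condition is necessary, since $\gamma$ is natural. For the converse, put $B_\cF=\widetilde E\cF\otimes B$ for a family $\cF$ of subgroups. We construct algebra maps $A\to B_\cF$ which induce $\phi_H$ for all $H\notin\cF$, by descending induction on $\cF$. For the family of all subgroups the target is zero, and the empty family gives the lemma.

Let $K$ be minimal outside $\cF$, and let $\cF'$ be obtained by adding the conjugates of $K$. Put $C=R_K\Phi^KB$. By Lemma~\ref{adjoint}, the geometric fixed points of $C$ vanish on $\cF$ and agree with those of $B$ at $K$. Checking on geometric fixed points, we find that
\[
B_\cF\simeq B_{\cF'}\times_{C_{\cF'}}C.
\]
We have a map $A\to B_{\cF'}$ by induction, and a map $A\to C$ adjoint to $\phi_K$. For $H\notin\cF'$, the two composites to $C_{\cF'}$ induce on $\Phi^H$ the maps with components $\gamma\circ\phi_H$ and $\phi_M^{\tau H/M}\circ\gamma$. For $H\in\cF'$ the target vanishes. The composites therefore agree by Lemma~\ref{faithful}, and we obtain the required map to the pullback.
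\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We combine Proposition~\ref{dictionary} with Lemma~\ref{lift}, applied to the group $H$ and the family $m_f$. This gives one condition for each pair $M\trianglelefteq Q\le H$, and for $Q=H$ it is \eqref{tate}. For general $Q$, the restriction of $N_K^HA$ to $Q$ is a coproduct of algebras $N^Q_{Q\cap{}^hK}A$. By naturality of $\gamma$, the condition is the conjunction of the squares \eqref{tate} for the admissible sets $Q/(Q\cap{}^hK)$. Finally, \eqref{tate} commutes trivially if $M=H$, and its target vanishes unless $H/M$ has prime power order, by Lemma~\ref{adjoint}.
\end{proof}

\section{Examples}\label{s5}

\subsection{The alternating group $A_5$}
We work integrally. The perfect subgroups of $A_5$ are $1$ and $A_5$, and every other subgroup $H$ has exactly one prime $p$ with $O^p(H)\neq H$. By Remark~\ref{remcover}\,a), a cover thus amounts to a finite $A_5$-set $Z=X_1$ and an unrelated finite set $Y=X_{A_5}$. The corresponding algebra is
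\[
F(Z_+,\bS)[e_1^{-1}]\times\prod_Y\bS[e_{A_5}^{-1}].
\]
By Corollary~\ref{perfect}, its $A_5$-$E_\infty$ structures are the maps $Y\to Z^{A_5}$. For $Z=\emptyset$ and $Y=*$ there is none, as found in \cite{Boh}. For $\bS^{\times k}$ both sets have $k$ elements and the action is trivial, so there are exactly $k^k$.

\subsection{The cyclic group of order $pq$}
Let $G=C_{pq}$ for distinct primes $p$ and $q$, and again work integrally. Put $Z=X_1$. Condition ($\Diamond$) identifies $X_{C_p}$ and $X_{C_q}$ with the fixed sets in $Z$, and it identifies $X_G$ with $Z^G$ in two ways. A finite separable algebra is therefore a finite $G$-set $Z$ together with a permutation of $Z^G$. The norms between proper subgroups always exist. By ($\star$), a norm from a proper subgroup to $G$ exists only if the permutation is trivial, and in that case all norms exist.

\subsection{Lifts of Frobenius}
Let $G=C_p$ and $P=\{p\}$. Let $E$ be a finite \'etale $\Z_{(p)}$-algebra and $A$ the inflation of $\bS_E$. Then $X_1=X_G=\Spec E$. For $x\in E^\wedge_p$, the canonical norm of $x$ lies in $\pi_0^G(A^\wedge_p)=E^\wedge_p\otimes A(C_p)$. Its mark at $1$ is $x^p$, and its mark at $G$ is $t(x)$. The two marks are congruent modulo $p$, so $\theta$ is the Frobenius.

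Hence $A$ is a $G$-$E_\infty$ algebra if and only if the Frobenius of $E/p$ lifts to $E$. This fails for $p=5$ and $E=\Z_{(5)}[\sqrt[3]{2}]$, since $E$ has no endomorphism other than the identity while $E/5\cong\F_5\times\F_{25}$.

\section{Applications}\label{s6}

\subsection{Smashing localizations}
A smashing localization of the sphere is an algebra $A$ for which $A\otimes A\to A$ is an equivalence. It is separable, and there is at most one algebra map from $A$ to any given algebra. The same holds for each $\Phi^HA$.

\begin{cor}\label{smashing}
Let $A$ be a smashing localization of the $G$-sphere. For $K\le H$ the following are equivalent:
\begin{enumerate}[i)]
\item There is an algebra map $N_K^HA\to A$ in $\Sp^H$.
\item For all $Q\le H$ there is an algebra map $\Phi^{Q\cap K}A\to\Phi^QA$.
\end{enumerate}
These pairs form an indexing system $\cI_A$. The space of $\cI$-structures on $A$ is contractible if $\cI\subseteq\cI_A$, and empty otherwise.
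\end{cor}

\begin{proof}
The relation ii) is reflexive and transitive, and closed under conjugation and intersection with subgroups. It therefore defines an indexing system $\cI_A$. A system of geometric norms on $\Orb_\cI$ exists exactly when $\cI\subseteq\cI_A$. It is then unique, and \eqref{tate} commutes automatically. Theorem~\ref{general} gives the last claim, and with it the implication from ii) to i). For the converse, apply $\Phi^Q$ and use \eqref{diag}.
\end{proof}

The existence statement in this corollary is essentially known, through the preservation theorem of Hill and Hopkins \cite{HH} and the criteria of Hill \cite{Hil} and Carrick \cite{Carr}. We include it to make the relation to \cite{Boh} explicit.

Let $A=\bS_{(P)}[e_L^{-1}]$. Then $N_K^HA$ is the localization at the norm of $e_L$. So i) says that this norm divides the restriction of $e_L$ to $H$, which is the condition for $N_K^H$ to descend to the localized Burnside rings. Condition ii) says that $O^P(Q\cap K)$ is conjugate to $L$ whenever $O^P(Q)$ is. Taking $Q$ conjugate to $L$ shows that $K$ must contain all conjugates of $L$ in $H$, and this is clearly sufficient. We have recovered \cite[Thm.~A]{Boh} and its $P$-local form.

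\subsection{Standard algebras}
We can now say exactly how far the classification for $p$-groups in \cite{NPR24} extends.

\begin{cor}\label{standard}
Working integrally, the following are equivalent:
\begin{enumerate}[i)]
\item Every finite separable algebra in $\Sp^G$ is standard.
\item Every finite separable algebra in $\Sp^G$ admits a $G$-$E_\infty$ structure.
\item The group $G$ is solvable, and each of its elements has prime power order.
\end{enumerate}
\end{cor}

\begin{proof}
By Corollary~\ref{exist}, ii) holds if and only if each non-trivial subgroup has a non-trivial abelianization of prime power order. The abelianizations are all non-trivial exactly when $G$ is solvable. They all have prime power order exactly when $G$ has no element of order $pq$ with $p\neq q$. So ii) and iii) are equivalent.

The algebra $F(Z_+,\bS)$ is a $G$-$E_\infty$ algebra with $X_1=Z$, so i) implies ii). If $G$ is solvable, Corollary~\ref{perfect} shows that a finite separable $G$-$E_\infty$ algebra is determined by the $G$-set $X_1$. It is therefore standard, as was first proved in \cite{NPR24}. Hence ii) and iii) together imply i).
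\end{proof}

For example, all finite separable algebras are standard for $\Sigma_3$, $A_4$, $\Sigma_4$ and the dihedral groups of order $2p^k$.

\end{document}
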